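\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Convex solutions of the volume preserving fractional flow]
{Convex solutions of the volume preserving fractional mean curvature flow: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cinti, Sinestrari and Valdinoci that a convex set moving by volume preserving fractional mean curvature keeps its inner radius, outer radius and fractional curvature between fixed positive constants. The upper curvature bound and the preservation of convexity both follow from one inclusion, between the solution and a delayed, shrunken and thickened copy of itself. The fractional curvature is never differentiated.
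\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 2$, $s\in(0,1)$ and a compact convex set $E_0\subset\R^n$ with smooth boundary $\mm_0$. We study the solutions $F:\mm_0\times[0,T)\to\R^n$, with $0<T\le+\infty$, of
\begin{equation}\label{flow}
\partial_tF(p,t)=\big[h(t)-H_s(p,t)\big]\,\nu(p,t),\qquad F(p,0)=p.
\end{equation}
The hypersurface $\mm_t=F(\mm_0,t)$ bounds a compact set $E_t$, and has outer normal $\nu$ and fractional mean curvature $H_s$. The forcing term
$$
h(t)=\frac1{|\mm_t|}\int_{\mm_t}H_s\,d\mu
$$
keeps the volume of $E_t$ fixed.

For the classical mean curvature, Huisken \cite{Hu} showed that the corresponding flow takes uniformly convex hypersurfaces to round spheres. The fractional curvature goes back to Caffarelli, Roquejoffre and Savin \cite{CRS}, and the basic a priori estimates for convex solutions of \eqref{flow} are due to Cinti, Sinestrari and Valdinoci \cite{CSV}. Julin and La Manna established short time existence in \cite{JL1}. In \cite{JL2}, starting from the estimates of \cite{CSV} and using the work of Cesaroni and Novaga \cite{CN}, they obtained global existence and smooth exponential convergence to a ball.

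Our purpose is to give a simpler proof of those estimates. We write $\underline{\rho_E}$ for the radius of the largest ball contained in $E$, and $\overline{\rho_E}$ for that of the smallest ball containing $E$. The following is \cite[Theorem 1.1]{CSV}, together with the preservation of convexity.

\begin{thm}\label{main}
Let $F$ be a solution of \eqref{flow} of class $C^{2,\beta}$, with $\beta>s$, starting from a smooth compact convex set $E_0$. Then every $E_t$ is convex, and
$$
R_1\le\underline{\rho_{E_t}}\le\overline{\rho_{E_t}}\le R_2,\qquad K_1\le H_s(p,t)\le K_2
$$
for all $p\in\mm_0$ and $t\in[0,T)$, where the positive constants $R_1,R_2,K_1,K_2$ depend only on $n$, $s$ and $E_0$.
\end{thm}

The proof in \cite{CSV}, which is the only one known to us, takes the preservation of convexity from Chambolle, Novaga and Ruffini \cite{CNR}, who obtain it through the convergence of a threshold scheme to the viscosity solution. The upper bound on $H_s$ is then proved by the method of Tso \cite{Tso}. This requires the evolution equations of $H_s$ and of the support function, a shrinking ball as a barrier, estimates of singular surface integrals, an inequality between $H_s$ and a nonlocal substitute for the norm of the second fundamental form, and a comparison with an ordinary differential equation.

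We replace all these steps, including the appeal to \cite{CNR}, by a first contact argument. It shows that, for small $\delta>0$, a fixed $\tau>0$ and a suitable radius $r(t)$ of order $\delta$,
\begin{equation}\label{idea}
(1-\delta)\conv\big(E_{t-\delta(t+\tau)}\big)+\overline B_{r(t)}\subset E_t
\end{equation}
on a time interval of controlled length. As $\delta\to0$, this inclusion says at order zero that $E_t$ is convex, and at order one that $(t+\tau)H_s\le\diam E_t$. Contact is ruled out because the fractional curvature of a convex set is an integral of chord lengths to the power $-s$, and chord lengths are superadditive under Minkowski sums. The bounds on the radii are also shortened: integrating a pointwise inequality gives the inner radius directly.

The ingredients have precedents. For the radii we keep the strategy of \cite{CSV}, which goes back to Andrews \cite{And} and rests on the monotonicity of the perimeter. The chord formula for $H_s$ is known: its planar case is in \cite[\S1.3]{CCC}, and such integrals are the dual quermassintegrals at boundary points considered in \cite{LXYZ}. Bounding a time derivative by comparing a solution with its rescalings is an idea of B\'enilan and Crandall \cite{BC}, and proving convexity by comparison with the convex envelope is one of Alvarez, Lasry and Lions \cite{ALL}. Bourni and Langford \cite{BL} derive Harnack inequalities for local flows from a concavity maximum principle, and evolutions with different forcing terms are compared in \cite[\S5]{CNR}. The ball in \eqref{idea} plays the role of the constant that Tso subtracts from the support function. Our contribution is the inclusion \eqref{idea} and its use.

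For completeness we also deduce the convergence result of \cite{CSV}. It is conditional on a continuation hypothesis, of which we need only the following part.

\medskip
\noindent{\bf (R)} If $H_s$ is bounded on $[0,T)$, then $T=+\infty$ and suitable translates of the $\mm_t$ are uniformly bounded in $C^{2,\beta}$.

\begin{thm}\label{sphere}
If the solution in Theorem \ref{main} satisfies {\bf (R)}, then $T=+\infty$ and suitable translates of $\mm_t$ converge to a round sphere as $t\to+\infty$, in $C^{2,\beta'}$ for every $\beta'<\beta$.
\end{thm}

In \cite[Theorem 1.2]{CSV} the convergence is stated with exponent $\beta$. The compactness argument given there yields the exponents $\beta'<\beta$, and so does ours; for stronger convergence see \cite{JL2}. We do not treat the nonlinear speeds of \cite[\S6]{CSV}.

The rest of the paper is divided into five sections:
\begin{itemize}
\item Section \ref{S2} fixes the notation and derives the chord formula;
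\item Section \ref{S3} bounds the radii, and $H_s$ from below, along convex solutions;
\item Section \ref{S4} estimates $H_s$ at a point of contact with a Minkowski sum;
\item Section \ref{S5} proves \eqref{idea} and concludes the proof of Theorem \ref{main};
\item Section \ref{S6} contains the proof of Theorem \ref{sphere}.
\end{itemize}

\section{Preliminaries}\label{S2}

We denote by $\overline B_r$ the closed ball of radius $r$ about the origin, and by $\omega_k$ the volume of the unit ball of $\R^k$. With $\tilde\chi_E=\chi_{E^c}-\chi_E$, the fractional perimeter of $E$ and its fractional mean curvature at $x\in\partial E$ are
$$
\Per_s(E)=s(1-s)\int_E\int_{E^c}\frac{dy\,dx}{|x-y|^{n+s}},
$$
$$
H_s(E,x)=s(1-s)\lim_{\ep\to0^+}\int_{|y-x|>\ep}\frac{\tilde\chi_E(y)}{|x-y|^{n+s}}\,dy.
$$
Thus $H_s(p,t)=H_s(E_t,F(p,t))$. Of the regularity of the solution, the proof of Theorem \ref{main} uses only that $F$ is $C^1$ in $(p,t)$, that each $F(\cdot,t)$ is a $C^2$ embedding, and that $H_s$, hence $h$, is continuous.

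Directly from the definition,
\begin{equation}\label{mono}
H_s(E,x)\le H_s(E',x)\qquad\text{if }E'\subset E\text{ and }x\in\partial E'\cap\partial E.
\end{equation}

Let $K$ be a compact convex set, not necessarily smooth, and let $\nu$ be an outer unit normal to a supporting hyperplane at $x\in\partial K$. For $\theta$ in the hemisphere $S_\nu=\{|\theta|=1,\ \theta\cdot\nu<0\}$, consider the chord length
$$
\ell_K(x,\theta)=\max\{r\ge0:\ x+r\theta\in K\}.
$$
The sum $\tilde\chi_K(x+r\theta)+\tilde\chi_K(x-r\theta)$ equals $0$ for $0<r\le\ell_K(x,\theta)$ and $2$ for larger $r$. Polar coordinates therefore give
\begin{equation}\label{chord}
H_s(K,x)=\lim_{\ep\to0^+}2(1-s)\int_{S_\nu}\max\{\ep,\ell_K(x,\theta)\}^{-s}\,d\theta
=2(1-s)\int_{S_\nu}\ell_K(x,\theta)^{-s}\,d\theta,
\end{equation}
where the value $+\infty$ is allowed. In particular,
\begin{equation}\label{lower}
H_s(K,x)\ge(1-s)\,n\omega_n\,(\diam K)^{-s}>0.
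\end{equation}
We write $\kappa=\kappa(n,s)<+\infty$ for the fractional mean curvature of the unit ball.

Along a family of sets with normal speed $V$, the derivatives of the volume and of the fractional perimeter are $\int V\,d\mu$ and $\int H_sV\,d\mu$, see e.g.\ \cite[\S6]{FFMMM}. For convex sets, the only case we need, the second formula is easily checked. If the kernel is restricted to $|x-y|>\ep$, it becomes integrable, and differentiation gives the same formula with the truncated curvature. By \eqref{chord} the latter lies between $0$ and $H_s$, so we may integrate in time and let $\ep\to0$. Since $V=h-H_s$ has mean zero, convex solutions of \eqref{flow} satisfy
\begin{equation}\label{energy}
|E_t|=|E_0|,\qquad
\Per_s(E_t)+\int_0^t\int_{\mm_{t'}}(H_s-h)^2\,d\mu\,dt'=\Per_s(E_0).
\end{equation}

\section{Inner and outer radii}\label{S3}

\begin{prop}\label{radii}
There is $c=c(n,s)>0$ such that every compact convex set $E\subset\R^n$ with nonempty interior satisfies
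$$
\underline{\rho_E}\ge\left(\frac{c\,|E|}{\Per_s(E)}\right)^{1/s},\qquad
\overline{\rho_E}\le\diam E\le\frac{2n\,|E|}{\omega_{n-1}\,\underline{\rho_E}^{\,n-1}}.
$$
\end{prop}

\begin{proof}
Each $x\in E$ is within distance $\underline{\rho_E}$ of a boundary point. By convexity, it is then within distance $\underline{\rho_E}$ of an open half-space contained in $E^c$. Hence
$$
s(1-s)\int_{E^c}\frac{dy}{|x-y|^{n+s}}\ge s(1-s)\int_{\{z_n>\underline{\rho_E}\}}\frac{dz}{|z|^{n+s}}=c\,\underline{\rho_E}^{\,-s},
$$
and integration over $E$ gives the first inequality.

For the diameter we use a cone, as in \cite{CSV}. Let $z$ be the center of a largest ball in $E$, and take $y\in E$ with $|y-z|\ge\frac12\diam E$. Then $E$ contains the cone with apex $y$ over the equatorial disc orthogonal to $y-z$, whose volume is $\omega_{n-1}\,\underline{\rho_E}^{\,n-1}|y-z|/n$.
\end{proof}

Combining this with \eqref{energy} and \eqref{lower}, we obtain three of the four bounds.

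\begin{cor}\label{three}
Suppose that $F$ solves \eqref{flow} and that every $E_t$ is convex. Then, for all $t\in[0,T)$,
$$
R_1\le\underline{\rho_{E_t}}\le\overline{\rho_{E_t}}\le\diam E_t\le R_2,\qquad H_s(\cdot,t)\ge K_1,
$$
where
$$
R_1=\left(\frac{c\,|E_0|}{\Per_s(E_0)}\right)^{1/s},\qquad
R_2=\frac{2n\,|E_0|}{\omega_{n-1}R_1^{n-1}},\qquad
K_1=\frac{(1-s)\,n\omega_n}{R_2^{s}}.
$$
\end{cor}

\section{A chord estimate for Minkowski sums}\label{S4}

In the next lemma, neither $E$ nor $E'$ is assumed to be convex.

\begin{lem}\label{contact}
Let $E,E'$ be compact $C^2$ domains. Let $R>0$, $\delta\in(0,1)$, $\lambda=1-\delta$ and $r\ge\delta R$. Suppose that
$$
A:=\lambda\conv(E')+\overline B_r\subset E,
$$
and that $A$ contains a point $x\in\partial E$, at which $E$ has outer normal $\nu$. Then there are finitely many points $x_i\in\partial E'$, at which $E'$ has outer normal $\nu$, and weights $a_i>0$ with sum $1$, such that $x=\lambda\sum_ia_ix_i+r\nu$ and
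\begin{equation}\label{key}
H_s(E,x)\le\lambda^2\sum_ia_iH_s(E',x_i)+4\kappa\delta R^{-s}.
\end{equation}
\end{lem}

\begin{proof}
Put $C=\conv(E')$ and write $x=\lambda\sum_ia_ix_i+rb$, with $x_i\in E'$, $|b|\le1$ and weights $a_i$ as in the statement. The segment from $x$ to any $y\in A$ lies in $E$, so $(y-x)\cdot\nu\le0$. Thus $x$ maximizes $y\cdot\nu$ over $A$. This forces $b=\nu$, and forces each $x_i$ to maximize $y\cdot\nu$ over $C$. In particular $x_i\in\partial E'\cap\partial C$, with outer normal $\nu$.

For $\theta\in S_\nu$, set $\ell_i=\ell_C(x_i,\theta)$ and $\ell_*=\ell_{\overline B_1}(\nu,\theta)$. The point $\lambda\sum_ia_i(x_i+\ell_i\theta)+r(\nu+\ell_*\theta)$ belongs to $A$, and so
$$
\ell_A(x,\theta)\ge\lambda\sum_ia_i\ell_i+\delta R\,\ell_*
=\sum_i\lambda^2a_i\,\frac{\ell_i}{\lambda}+(1-\lambda^2)\,\frac{R\,\ell_*}{1+\lambda}.
$$
The right-hand side is a convex combination, with weights $\lambda^2a_i$ and $1-\lambda^2$. Since $\ell\mapsto\ell^{-s}$ is decreasing and convex,
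$$
\ell_A(x,\theta)^{-s}\le\lambda^{2+s}\sum_ia_i\ell_i^{-s}+\delta(1+\lambda)^{1+s}R^{-s}\ell_*^{-s}
\le\lambda^2\sum_ia_i\ell_i^{-s}+4\delta R^{-s}\ell_*^{-s}.
$$
Integrating over $S_\nu$ and using \eqref{chord}, we find
$$
H_s(A,x)\le\lambda^2\sum_ia_iH_s(C,x_i)+4\kappa\delta R^{-s}.
$$
Finally, $H_s(E,x)\le H_s(A,x)$ and $H_s(C,x_i)\le H_s(E',x_i)$ by \eqref{mono}.
\end{proof}

\section{Convexity and upper bound on the curvature}\label{S5}

We come to the comparison argument. It does not use Section \ref{S3}, and it assumes convexity only at the initial time.

\begin{prop}\label{comparison}
Let $F$ solve \eqref{flow}, with $E_0$ convex and containing a ball of radius $3R$. Let $\tau>0$ satisfy $\tau\max_{\mm_0}H_s<R$, and set
$$
t^*=\frac{R^{1+s}}{5\kappa}.
$$
Suppose that $h\ge0$ on $[0,t_1]$, where $0<t_1\le t^*$ and $t_1<T$. Then, for every $t\in(0,t_1]$, the set $E_t$ is convex and
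\begin{equation}\label{speed}
(t+\tau)\,H_s(\cdot,t)\le\diam E_t.
\end{equation}
\end{prop}

\begin{proof}
We place the center of the ball at the origin. For small $\delta>0$, put $\lambda=1-\delta$ and $t_\delta=\delta\tau/\lambda$. For $t\in[t_\delta,t_1]$, define
$$
\sigma(t)=t-\delta(t+\tau),\qquad
r(t)=\delta R\Big(2-\frac t{t^*}\Big)+\int_{\sigma(t)}^th(t')\,dt',
$$
$$
A_t=\lambda\conv\big(E_{\sigma(t)}\big)+\overline B_{r(t)}.
$$
Then $\sigma(t_\delta)=0$, $\sigma'=\lambda$, $r\ge\delta R$, and
\begin{equation}\label{rprime}
r'(t)=h(t)-\lambda h(\sigma(t))-5\kappa\delta R^{-s}.
\end{equation}
We claim that, for all sufficiently small $\delta$,
\begin{equation}\label{incl}
A_t\subset\operatorname{int}E_t\qquad\text{for every }t\in[t_\delta,t_1].
\end{equation}

\smallskip
\noindent\emph{Step 1: the inclusion holds at $t_\delta$.}
Let $p\in\mm_0$ and $\nu=\nu(p,0)$. By convexity, $p\cdot\nu=\max_{y\in E_0}y\cdot\nu\ge3R$. Since $t_\delta=\delta\tau+o(\delta)$ and $r(t_\delta)=\delta(2R+\tau h(0))+o(\delta)$, we have, uniformly in $p$,
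\begin{align*}
\max_{y\in A_{t_\delta}}y\cdot\nu=\lambda\,p\cdot\nu+r(t_\delta)&\le p\cdot\nu+\delta\big(\tau h(0)-R\big)+o(\delta),\\
F(p,t_\delta)\cdot\nu&=p\cdot\nu+\delta\big(\tau h(0)-\tau H_s(p,0)\big)+o(\delta).
\end{align*}
By the choice of $\tau$, the set $A_{t_\delta}$ does not meet $\mm_{t_\delta}$ when $\delta$ is small. It is connected and contains the origin, which lies in $E_{t_\delta}$ for small $\delta$. Hence it lies in the interior of $E_{t_\delta}$.

\smallskip
\noindent\emph{Step 2: there is no first contact.}
If \eqref{incl} fails, then by continuity there is a first time $t>t_\delta$ at which it fails. At this time $A_t\subset E_t$, and $A_t$ contains a point $x\in\mm_t$, with normal $\nu$. We apply Lemma \ref{contact} with $E=E_t$ and $E'=E_{\sigma(t)}$, and write $x_i=F(p_i,\sigma(t))$ and $H_i=H_s(p_i,\sigma(t))$. The curve
$$
\gamma(t')=\lambda\sum_ia_iF\big(p_i,\sigma(t')\big)+r(t')\,\nu
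$$
satisfies $\gamma(t')\in A_{t'}\subset E_{t'}$ for $t_\delta\le t'\le t$, and $\gamma(t)=x$. As it reaches the moving boundary from inside, $\gamma'(t)\cdot\nu$ is at least the normal speed of $\mm_t$ at $x$. Using $\nu(p_i,\sigma(t))=\nu$, \eqref{flow} and \eqref{rprime}, we obtain
\begin{align*}
h(t)-H_s(E_t,x)\le\gamma'(t)\cdot\nu
&=\lambda^2\sum_ia_i\big(h(\sigma(t))-H_i\big)+r'(t)\\
&=h(t)-\lambda^2\sum_ia_iH_i-5\kappa\delta R^{-s}-\lambda\delta\,h(\sigma(t)).
\end{align*}
Since $h\ge0$, this gives $H_s(E_t,x)\ge\lambda^2\sum_ia_iH_i+5\kappa\delta R^{-s}$, which contradicts \eqref{key}. So \eqref{incl} holds.

\smallskip
\noindent\emph{Step 3: the limit $\delta\to0$.}
Fix $t\in(0,t_1]$. As $\delta\to0$, the sets $A_t$ converge to $\conv(E_t)$ in the Hausdorff distance. Hence $\conv(E_t)\subset E_t$, that is, $E_t$ is convex.

Now let $x=F(p,t)$ and $\nu=\nu(p,t)$. The point $y=\lambda F(p,\sigma(t))+r(t)\nu$ lies in $A_t\subset E_t$, so $(y-x)\cdot\nu\le0$ by convexity. Since $t-\sigma(t)=\delta(t+\tau)$, we have
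\begin{align*}
\lambda F(p,\sigma(t))\cdot\nu&=x\cdot\nu-\delta\,x\cdot\nu-\delta(t+\tau)\big(h(t)-H_s(p,t)\big)+o(\delta),\\
r(t)&\ge\delta R+\delta(t+\tau)h(t)+o(\delta).
\end{align*}
When we add these, the terms containing $h$ cancel. Dividing by $\delta$ and letting $\delta\to0$, we get
$$
(t+\tau)H_s(p,t)+R\le x\cdot\nu.
$$
By \eqref{lower}, it follows that $x\cdot\nu>0$ on all of $\mm_t$. So the origin lies in every supporting half-space of $E_t$, and hence in $E_t$. Therefore $x\cdot\nu\le|x|\le\diam E_t$, and \eqref{speed} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T_1$ be the supremum of the times up to which the solution is convex. If $T_1<T$, then $E_{T_1}$ is convex by continuity, and $h(T_1)>0$ by \eqref{lower}. So $h$ remains positive for a short time after $T_1$. Proposition \ref{comparison}, applied to the flow starting from $E_{T_1}$, then extends convexity beyond $T_1$, a contradiction. Thus every $E_t$ is convex, $h>0$ on $[0,T)$, and Corollary \ref{three} provides $R_1$, $R_2$ and $K_1$.

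We can now use Proposition \ref{comparison} from any starting time, with $R=R_1/3$ and hence always with the same $t^*$. If $0<t\le t^*$, we start from time $0$ with $\tau_0=R/(2\max_{\mm_0}H_s)$, and find $H_s(\cdot,t)\le R_2/\tau_0$. This also holds at $t=0$, because $R_2\ge R$. If $t>t^*$, we start from time $t-t^*$ with any admissible $\tau$, and find $H_s(\cdot,t)\le R_2/t^*$. The theorem follows, with
$$
K_2=\frac{R_2}{\min\{\tau_0,t^*\}}.\qedhere
$$
\end{proof}

\section{Convergence to a round sphere}\label{S6}

This section, which plays no part in Theorem \ref{main}, uses two characterizations of balls. First, a bounded open set with $C^{2,\beta}$ boundary, $\beta>s$, and constant fractional mean curvature is a ball \cite{CFSW,CFMN}. Second, among measurable sets of given finite volume, balls are the only minimizers of $\Per_s$, up to null sets \cite{FS}.

\begin{proof}[Proof of Theorem \ref{sphere}]
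By Theorem \ref{main} and {\bf (R)}, we have $T=+\infty$. Translate each $E_t$ so that its barycenter is the origin. By {\bf (R)} and the bounds on the radii, every sequence $t_k\to+\infty$ has a subsequence along which these sets converge, in $C^{2,\beta'}$ for all $\beta'<\beta$, to a convex set of volume $|E_0|$ with $C^{2,\beta}$ boundary. Both $\Per_s$ and $H_s$ are continuous under this convergence (for $H_s$, see \cite{Co}).

By \eqref{energy}, we can choose $t_k\to+\infty$ so that $\int_{\mm_{t_k}}(H_s-h)^2\,d\mu\to0$. The corresponding limit has constant fractional mean curvature, so it is the ball $B$ of volume $|E_0|$ centered at the origin. Since $\Per_s(E_t)$ is monotone, it converges to $\Per_s(B)$. Every other subsequential limit then has the same volume, fractional perimeter and barycenter as $B$, and so coincides with $B$.
\end{proof}

\end{document}
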